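# The Golumbic–Monma–Trotter conjecture and the complexity of recognition in the tolerance hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a tolerance graph is a bounded tolerance graph if and only if it is a cocomparability graph, as conjectured by Golumbic, Monma and Trotter in 1984. We show that every class between the unit tolerance graphs and the tolerance graphs is NP-hard to recognise. In particular, recognition is NP-complete for unit tolerance, proper tolerance and bicoloured-interval graphs. It is polynomial for interval-sandwich graphs and ∃ℝ-complete for slab hypergraphs. We also show that infinitely many proper tolerance graphs are minimal obstructions to being an interval-sandwich graph.

## 1. Introduction

All graphs are finite, and $v\sim w$ denotes adjacency. A *tolerance representation* assigns to each vertex a closed interval $I_v$ of positive length and a number $\tau_v>0$, so that $v\sim w$ if and only if $|I_v\cap I_w|\ge\min(\tau_v,\tau_w)$. A vertex is *bounded* if $\tau_v\le|I_v|$. The representation is *bounded* if all vertices are bounded, *unit* if all intervals have the same length, and *proper* if no interval properly contains another. A *cocomparability graph* is the incomparability graph of a partial order.

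Basit, Suter and Zhang [BSZ] introduced two classes defined by centres $c_v$ and radii $r_v>0$.

* In a *bicoloured-interval graph* the vertices are 2-coloured. Vertices of the same colour are adjacent exactly when $|c_v-c_w|\le\max(r_v,r_w)$, and vertices of different colours exactly when $|c_v-c_w|\le r_v+r_w$.
* In an *interval-sandwich graph* (briefly, *sandwich graph*), edges satisfy $|c_v-c_w|\le r_v+r_w$ and non-edges satisfy $|c_v-c_w|>\max(r_v,r_w)$.

Bicoloured-interval graphs are the links of *slab hypergraphs*. The vertices of a slab hypergraph are points in the plane with distinct $x$-coordinates. A triple is an edge when it lies in a slab of vertical width 1.

### Previous results

**The hierarchy.** Golumbic, Monma and Trotter [GMT] conjectured that every tolerance graph that is a cocomparability graph is a bounded tolerance graph. Felsner [F] proved that such graphs are trapezoid graphs. The conjecture was proved for complements of trees [AHP] and of bipartite graphs [P]. The strongest previous result is due to Mertzios and Zaks [MZ]. It covers graphs with a representation having one unbounded vertex, and graphs without three independent vertices whose neighbourhoods are strictly nested. The case of sandwich graphs is posed as Conjecture 6.5 in [BSZ].

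**Recognition.** Recognition of tolerance and bounded tolerance graphs is NP-complete [MSZ]. For unit and proper tolerance graphs the problem has remained open [GT, MSZ, BSZ]. In [BSZ], both new classes are shown to be in NP, using integer representations with $O(n)$ bits per entry. The authors ask for the exact complexity, whether $O(\log n)$ bits suffice, and whether slab hypergraph recognition is in NP.

**Obstructions.** [BSZ] gives infinitely many minimal proper tolerance graphs that are not bicoloured-interval graphs, and one proper tolerance graph that is not a sandwich graph. It asks whether sandwich graphs have finitely many minimal obstructions among proper tolerance or cocomparability graphs.

### New results

**Theorem 1.** A graph is a bounded tolerance graph if and only if it is both a tolerance graph and a cocomparability graph.

**Theorem 2.** It is NP-hard to distinguish unit tolerance graphs from graphs that are not tolerance graphs, even when the input is a sandwich graph. Recognition of unit tolerance, proper tolerance and bicoloured-interval graphs is NP-complete.

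**Theorem 3.** Sandwich graphs can be recognised in polynomial time.

**Theorem 4.**

(a) For every $k$ there is a proper tolerance graph that is not a sandwich graph, but whose induced subgraphs on at most $k$ vertices are all unit tolerance graphs. Hence every hereditary class between the unit tolerance graphs and the sandwich graphs has infinitely many minimal forbidden induced subgraphs that are proper tolerance graphs.

(b) For every $m\ge1$ there is a unit tolerance graph on $19m+12$ vertices for which every integer sandwich or bicoloured representation has a radius exceeding $2^{m-1}$.

**Theorem 5.** Recognition of slab hypergraphs is ∃ℝ-complete.

### Results used

We use two theorems of Gallai [Ga].

* **(G1)** If the edges of a complete graph on at least two vertices are coloured with no three-coloured triangle, then the vertices can be partitioned into at least two parts with at most two colours appearing between parts. See also [GS].
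* **(G2)** Two finite partial orders with the same comparability graph differ by a sequence of reversals of autonomous sets. A set is *autonomous* if each outside element is below all of it, above all of it, or incomparable with all of it. See also [DPW].

We also use the following facts from [BSZ].

* Unit tolerance graphs are bicoloured-interval graphs, and these are bounded tolerance graphs. A bicoloured representation is also a sandwich representation.
* Ordering non-adjacent pairs by their centres in a sandwich representation gives a partial order, the *induced order*. So sandwich graphs are cocomparability graphs.
* In a slab hypergraph, the slopes of the lines from a point to the other points are the centres of a sandwich representation of its link.

The two hard problems we reduce from are stated where they are used.

## 2. Segment models

Two facts about a partial order $\prec$ and its incomparability graph follow at once from transitivity.

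* **(O1)** If $x\sim y$ and $z$ is comparable with both, then $z$ is below both or above both.
* **(O2)** Neighbourhoods are *convex*: if $x\prec y\prec z$, every common neighbour of $x$ and $z$ is adjacent to $y$.

Write points of the plane as $(a,b)$, and call $b-a$ the *height*. For points, $<$ means strict inequality in both coordinates.

A *model* assigns to each vertex a closed segment $S_v$ of slope 1, possibly a single point. Its lower end is $v^-=(a_v^-,b_v^-)$, its upper end is $v^+=(a_v^+,b_v^+)$, and all its points have the same height $h_v$. Put $v\ll w$ if $v^+<w^-$. This is a partial order, and the model *represents* its incomparability graph. This is the parallelogram representation of [BFIL] drawn in the plane; compare also [GM].

Translations, positive dilations and exchanging the coordinates preserve $\ll$. The *reflection* $(a,b)\mapsto(-b,-a)$ reverses $\ll$ and preserves heights.

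**Lemma 2.1** ([BFIL]). A graph has a model if and only if it is a bounded tolerance graph.

*Proof.* Given a bounded representation with $I_v=[x_v,y_v]$, let
$$S_v=\{(a,b):[a,b]\subseteq I_v,\ b-a=\tau_v\}.\tag{1}$$
Then $v\ll w$ if and only if $y_v-x_w<\min(\tau_v,\tau_w)$. Both intervals have length at least this minimum, so $v,w$ are non-adjacent exactly when $v\ll w$ or $w\ll v$.

Conversely, translate a model so that all heights are positive, and take $I_v=[a_v^-,b_v^+]$ and $\tau_v=h_v$. ∎

## 3. Proof of Theorem 1

By Lemma 2.1, bounded tolerance graphs are cocomparability graphs. For the converse, fix a tolerance representation of $G$ and a partial order $\prec$ with incomparability graph $G$. We construct a model whose order is $\prec$.

Let $B$ be the set of bounded vertices and $U$ the set of the others. The set $U$ is independent, so it is a chain of $\prec$. Write $N_u\subseteq B$ for the neighbourhood of $u\in U$.

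For $x\ll y$ in a model, define
$$Q(x,y)=\{(a,b):a\ge a_x^+,\ b\le b_y^-\},\qquad h(x,y)=b_y^--a_x^+ .$$
Thus $h(x,y)$ is the largest height of a point in the quadrant $Q(x,y)$.

**Definition.** Let $X\subseteq B$. A model of $G[X]$ is *good* if, for all $u\in U$ and all $x\ll y$ in $N_u\cap X$, every $k\in X$ whose segment meets $Q(x,y)$ belongs to $N_u$.

Goodness is preserved by restriction, translation, positive dilation and reflection. In a good model, each $N_u\cap X$ is convex for $\ll$, because $x\ll k\ll y$ implies $S_k\subseteq Q(x,y)$.

The model (1) of $G[B]$ is good. Indeed, for $u\in U$ and $k\in B$, we have $k\in N_u$ if and only if $|I_k\cap I_u|\ge\tau_k$. Equivalently, $S_k$ meets the quadrant $\{a\ge x_u,\ b\le y_u\}$. This quadrant contains $Q(x,y)$ whenever $x,y\in N_u$.

We first change the order of this model to $\prec$, then trim its segments, and finally insert $U$.

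### 3.1 Changing the order

In a model of $G[X]$, call a non-adjacent pair *red* if $\ll$ and $\prec$ order it differently, and *blue* otherwise. The next lemma shrinks an autonomous set into a gap, a device also used in [BILT] and [MZ]. The new point is that a lowest gap preserves goodness.

**Lemma 3.1.** Take a good model of $G[X]$, and let $M$ be a component of the red graph with $|M|\ge2$. Suppose $G[M]$ has a good model with order $\prec$. Then the segments of $M$ can be replaced to give a good model of $G[X]$ that orders $M$ by $\prec$ and orders all other pairs as before.

*Proof.* Let $z\in X\setminus M$, and let $x\ll y$ be a red pair in $M$. No pair joining $z$ to $M$ is red. If $z\ll x$, then $z\ll y$. If $z\ll y$, then $z\prec y\prec x$, so $z\ll x$. Similarly, $x\ll z$ if and only if $y\ll z$. As red pairs connect $M$, the vertex $z$ is below all of $M$ in both orders, above all of $M$ in both orders, or adjacent to all of $M$.

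We need the following observation.

> **(∗)** If $N_u$ meets $M$ and contains a vertex $z\in X$ below or above $M$, then $M\subseteq N_u$.

Otherwise some red pair consists of $y\in M\cap N_u$ and $k\in M\setminus N_u$. In one of the two orders, $k$ lies between $z$ and $y$. This contradicts the convexity of $N_u\cap X$ in that order.

Choose $p\ll q$ in $M$ with $h(p,q)$ minimum. Let $\Omega$ be the open box of points $P$ with $p^+<P<q^-$. Replace the segments of $M$ by a small copy, inside $\Omega$, of the given model of $G[M]$.

Vertices below or above $M$ remain so. A vertex $z$ adjacent to $M$ remains adjacent to it: for $P\in\Omega$, the relation $z^+<P$ would imply $z\ll q$ in the old model, and $P<z^-$ would imply $p\ll z$. So the new model has the required order.

To check goodness, let $x\ll y$ belong to $N_u$, and let $S_k$ meet $Q(x,y)$, all in the new model. We show that $k\in N_u$. Coordinates of $p$ and $q$ always refer to the old model.

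*Case 1: $x,y\in M$.* If $k\in M$, use the goodness of the inserted model. Suppose $k\notin M$. Its segment meets $Q(x,y)$, so $k$ is neither below nor above $M$, and hence is adjacent to all of $M$.

Write $\{x,y\}=\{x',y'\}$ with $x'\ll y'$ in the old model. The corner of the new $Q(x,y)$ lies in $\Omega$. Hence, in the old model,
$$h_k<h(p,q)\le h(x',y').$$
The line of height $h_k$ therefore meets the old $Q(x',y')$ in a segment. Points of the line before this segment are $<y'^-$, and points after it are $>x'^+$. Since $k$ is adjacent to $x'$ and $y'$, the segment $S_k$ meets the old $Q(x',y')$. So $k\in N_u$.

*Case 2: exactly one of $x,y$ is in $M$.* By (∗), $M\subseteq N_u$, so we may assume $k\notin M$. The new $Q(x,y)$ lies in the old $Q(x,q)$ if $y\in M$, and in the old $Q(p,y)$ if $x\in M$. Goodness of the old model gives $k\in N_u$.

*Case 3: $x,y\notin M$.* The quadrant is unchanged, so we may assume $k\in M$. Then $\Omega$ meets $Q(x,y)$, and so
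$$a_x^+<a_q^-,\qquad b_p^+<b_y^-.\tag{2}$$
We work in the old model and show that $M\subseteq N_u$.

If $x$ is below $M$, then $p^+\in Q(x,y)$ by (2). Thus $p\in N_u$, and (∗) applies. If $y$ is above $M$, argue in the same way with $q^-$. Otherwise, since $x\ll y$, both $x$ and $y$ are adjacent to all of $M$.

In this last situation, consider any $v\ll w$ in $M$. Each of $v^+<y^-$ and $x^+<w^-$ fails in some coordinate. They cannot fail in the same coordinate, because $v^+<w^-$ and $x^+<y^-$. There are two possibilities.

* *Low:* $a_v^+\ge a_y^-$ and $b_x^+\ge b_w^-$. Then $v^+$ and $w^-$ lie in the interior of $Q(x,y)$, and $h_v,h_w<h(x,y)$.
* *High:* $b_v^+\ge b_y^-$ and $a_x^+\ge a_w^-$. Then $h_v,h_w>h(x,y)$.

No vertex belongs to both a low pair and a high pair. The pair $p,q$ is low by (2). Since red pairs connect $M$, every vertex of $M$ belongs to a low pair. So every old segment of $M$ meets $Q(x,y)$, and $M\subseteq N_u$. ∎

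**Lemma 3.2.** For every $X\subseteq B$, the graph $G[X]$ has a good model with order $\prec$.

*Proof.* Use induction on $|X|$; the case $|X|\le1$ is trivial. Start with the good model (1). If the red graph on $X$ is disconnected, apply induction and Lemma 3.1 to its nontrivial components in turn. If the blue graph is disconnected, reflect the model and do the same.

Suppose both graphs are connected. Colour the edges of $G[X]$ green. By (O1), applied to both orders, no triangle has three colours. So $G[X]$ is disconnected by (G1). By (O1), each of $\ll$ and $\prec$ linearly orders its components.

Call a nonempty set of components a *block* if it is an interval in both orders. A block is *proper* if it omits some component. No proper block is an end segment (initial or final) in both orders. Otherwise all pairs between it and its complement would have the same colour, disconnecting the red or the blue graph.

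It follows that two proper blocks cannot cover all components. Also, the union of two intersecting blocks is a block. Hence the maximal proper blocks partition the components. Let $X_1\prec\dots\prec X_t$ be their vertex sets, where $t\ge2$.

For $u\in U$, the components meeting $N_u$, if any, form a block by convexity. If this block is proper, then $N_u\cap X$ lies in one $X_i$. Otherwise $N_u$ meets every component. Each component lies strictly between two others in at least one of the orders, so convexity then gives $X\subseteq N_u$.

Take good models of the graphs $G[X_i]$ with order $\prec$, and translate them so that $X_1\ll\dots\ll X_t$. For $x\ll y$ in $X_i$, the quadrant $Q(x,y)$ meets no segment from another $X_j$. By the preceding paragraph, the combined model is good. ∎

### 3.2 Trimming

**Lemma 3.3.** The graph $G[B]$ has a model with order $\prec$ such that, for all $u\in U$, all $x\prec y$ in $N_u$ and all $k\in B$,
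$$u\prec k\ \Rightarrow\ b_y^-<b_k^-,\qquad\qquad k\prec u\ \Rightarrow\ a_k^+<a_x^+.\tag{3}$$

*Proof.* Take the model of Lemma 3.2, and lengthen all segments by the same small amount at both ends. This preserves the order. It also preserves goodness, since a segment missing a closed quadrant has positive distance from it. We may thus assume that the model is *generic*: $a_v^+\ne a_w^-$ and $b_v^+\ne b_w^-$ for all $v,w$.

Suppose the first implication fails for $u,x,y,k$. Keeping $u,y,k$ fixed, choose $x\prec y$ in $N_u$ with $a_x^+$ minimum. Put $\alpha=a_x^+$ and $\beta=b_y^-$, so that $b_k^-\le\beta$. We claim that, for $z\in B$,
$$a_z^+<\alpha\ \text{ and }\ b_z^+\le\beta\quad\Longrightarrow\quad z\prec u.\tag{4}$$
Indeed, genericity gives $z\prec y$. Then $z\notin N_u$ by the choice of $x$. Also $u\prec z$ is impossible, as it would give $u\prec y$.

By goodness, $S_k$ misses $Q(x,y)$. If $b_k^+\le\beta$, then $a_k^+<\alpha$, and (4) gives $k\prec u$, a contradiction. So $b_k^+>\beta$. The point of $S_k$ with $b=\beta$ has $a<\alpha$.

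Shorten $S_k$ by moving $k^-$ just beyond this point, keeping the model generic. By (4), every $z$ with $z^+<k^-$ now satisfies $z\prec u\prec k$. Hence the order is unchanged, and every predecessor of $k$ in $B$ precedes $u$.

No $u'\in U$ is adjacent to both $k$ and a predecessor of $k$. Otherwise (O2) would give $u'\sim u$, whereas $U$ is independent. So $k$ never plays the role of $y$ in (3) or in the definition of goodness. Consequently the move preserves goodness and every instance of (3) that already held, and it repairs the chosen instance.

A failure of the second implication is repaired symmetrically, by reflecting the model and reversing $\prec$. Finitely many moves complete the proof. ∎

### 3.3 Inserting the unbounded vertices

Take the model of Lemma 3.3, and write $U=\{u_1\prec\dots\prec u_m\}$. Let $K$ exceed the absolute value of every coordinate. Define
$$\alpha_i=\max\bigl(\{a_k^+:k\in B,\ k\prec u_i\}\cup\{-K\}\bigr),\qquad \beta_i=\min\bigl(\{b_k^-:k\in B,\ u_i\prec k\}\cup\{K\}\bigr).$$
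For sufficiently small $\varepsilon>0$, represent $u_i$ by the single point
$$P_i=\bigl(\alpha_i+i\varepsilon,\ \beta_i-(m+1-i)\varepsilon\bigr).$$

The sequences $(\alpha_i)$ and $(\beta_i)$ are nondecreasing, so $P_1<\dots<P_m$. If $k\in B$ and $k\prec u_i$, then $b_k^+<\beta_i$ by transitivity, and hence $k^+<P_i$. Similarly, $u_i\prec k$ gives $P_i<k^-$.

Thus every relation of $\prec$ holds in the enlarged model. The only possible *surplus* relations are $u_i\ll w$ or $w\ll u_i$ with $w\in N_{u_i}$.

Suppose $u_i\ll w$ is surplus. As $\varepsilon$ is small, $\beta_i\le b_w^-$. By (3), $w$ has no $\prec$-predecessor in $N_{u_i}$. A predecessor of $w$ cannot equal or follow $u_i$ either. Therefore
$$z\prec w\ \Longrightarrow\ z\prec u_i\qquad\text{for all } z\in V(G).\tag{5}$$
This statement concerns only $\prec$, so it stays true when the model is changed.

Lengthen $S_w$ at its lower end until $w^-$ first agrees with $P_i$ in one coordinate. This removes the surplus relation, and lengthening a segment creates no new relation. We still have $P_i\le w^-$ coordinatewise. So by (5), every $z\prec w$ satisfies $z^+<P_i\le w^-$, and all relations of $\prec$ survive.

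Surplus relations $w\ll u_i$ are removed symmetrically. Removing the remaining surplus relations one at a time gives a model with order exactly $\prec$. By Lemma 2.1, $G$ is a bounded tolerance graph. ∎

## 4. Scaffolds

Theorems 2 and 4 use a construction that forces prescribed inequalities in every representation of a graph.

A *pointed interval* is a triple $L<c<R$, with *core* $c$. It is *centred* if $L+R=2c$. A family of pointed intervals defines a graph $H$, in which $v\sim w$ if and only if $c_v\in[L_w,R_w]$ or $c_w\in[L_v,R_v]$.

A *pattern* is such a family together with real *cuts* $z_1<\dots<z_n$ satisfying three conditions:

* no cut equals any $L_v$, $c_v$ or $R_v$;
* each of $(L_v,c_v)$ and $(c_v,R_v)$ contains a cut;
* at least two cuts lie below all the intervals, and at least two lie above.

The *scaffolded graph* $\widehat H$ is obtained from $H$ by adding vertices $\pi_j,\lambda_j,\rho_j$ for $1\le j\le n$. Put $c_{\pi_j}=z_j$, and call the vertices of $H$ and the $\pi_j$ *inner*. The added edges are exactly the following.

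* The $\lambda_j$ form a clique, and the $\rho_j$ form a clique.
* For $v\in V(H)$, we have $\pi_j\sim v$ if and only if $L_v<z_j<R_v$.
* For inner $v$, we have $\lambda_j\sim v$ if and only if $c_v\le z_j$, and $\rho_j\sim v$ if and only if $c_v\ge z_j$.

Two patterns are *equivalent* if they define the same graph and all their endpoints and cores have the same positions relative to the cuts. Equivalent patterns have the same scaffolded graph.

Let $f,g$ be increasing homeomorphisms of $\mathbb R$. A pointed interval is *$(f,g)$-balanced* if $f(L)+g(R)=f(c)+g(c)$. Being centred is the case $f=g=\mathrm{id}$.

**Lemma 4.1.** If all intervals of a pattern are $(f,g)$-balanced, they extend to an $(f,g)$-balanced family defining $\widehat H$. In that case $\widehat H$ is a proper tolerance graph, and it is a unit tolerance graph if $f=g$.

*Proof.* Give $\pi_j$ a very short balanced interval with core $z_j$. For large $K$, give $\lambda_j$ core $-K$ and right endpoint $z_j$, and give $\rho_j$ core $K$ and left endpoint $z_j$. Balance determines the remaining endpoints. This family defines $\widehat H$.

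The points $v^-=(g(c_v),f(L_v))$ and $v^+=(g(R_v),f(c_v))$ give a model of $\widehat H$. The proof of Lemma 2.1 turns it into a tolerance representation with intervals $[g(c_v),f(c_v)+C]$, for a constant $C$. None properly contains another, and their lengths are equal if $f=g$. ∎

**Lemma 4.2.** Up to reversal, any partial order with incomparability graph $\widehat H$ orders non-adjacent pairs as follows: the $\lambda_j$ come first, the $\rho_j$ come last, and inner vertices are ordered by their cores.

*Proof.* By (O1), we may assume that every $\lambda_i$ precedes every $\rho_j$. An inner vertex is adjacent to $\rho_1$ and to $\lambda_n$. By (O1), it follows each non-adjacent $\lambda_j$ and precedes each non-adjacent $\rho_j$.

If $v,w$ are non-adjacent inner vertices with $c_v<c_w$, some cut satisfies $c_v\le z_j<c_w$. Then $v\sim\lambda_j\prec w$, so $v\prec w$. ∎

In a model, abbreviate $s(v)=a_v^+$ and $t(v)=b_v^-$. Since segments have slope 1,
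$$a_v^-+b_v^+=s(v)+t(v).\tag{6}$$
Write $v\ll_a w$ for $a_v^+<a_w^-$, and $v\ll_b w$ for $b_v^+<b_w^-$.

**Lemma 4.3.** If $\widehat H$ has a model, it has one in which, for all $v,w\in V(H)$:

1. if $v\not\sim w$ and $c_v<c_w$, then $v\ll w$;
2. if $c_v<z_j<c_w$ for some $j$, then $s(v)<s(w)$ and $t(v)<t(w)$;
3. if $c_v<z_j<L_w$ for some $j$, then $v\ll_a w$; if $R_v<z_j<c_w$ for some $j$, then $v\ll_b w$.

*Proof.* Reflect if necessary so that $\ll$ is the order of Lemma 4.2. This gives part 1.

Let $j\le i<i'\le j'$. Since $\pi_i\ll\pi_{i'}$ and $\lambda_{j'}\ll\rho_j$, in each coordinate either $\pi_i$ precedes $\rho_j$ or $\lambda_{j'}$ precedes $\pi_{i'}$. Neither relation holds in both coordinates, because both pairs are edges. So one holds only in coordinate $a$, and the other only in coordinate $b$.

Exchange the coordinates if necessary so that $\pi_1\ll_b\rho_1$. Then $\lambda_{j'}\ll_a\pi_{i'}$ whenever $1<i'\le j'$. Taking $i'=j'=n$ gives $\pi_i\ll_b\rho_j$ whenever $j\le i<n$.

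Every $v\in V(H)$ satisfies $\pi_2\ll v\ll\pi_{n-1}$. Also $\lambda_1\ll v\ll\rho_n$. Hence $\lambda_j\ll_a v$ and $v\ll_b\rho_j$ for all $j$. The adjacencies of $v$ now show that
$$s(v)<a^-_{\rho_j}\iff c_v<z_j,\qquad b^+_{\lambda_j}<t(v)\iff z_j<c_v.$$
This proves part 2.

If $c_v<z_j<L_w$, then $j<n$. The edge $\pi_j\rho_j$ and the relation $\pi_j\ll_b\rho_j$ give $a^-_{\rho_j}\le a^+_{\pi_j}$. Thus
$$a_v^+<a^-_{\rho_j}\le a^+_{\pi_j}<a_w^-.$$
The other half of part 3 is symmetric. ∎

**Lemma 4.4.** Take a sandwich representation of $\widehat H$, with intervals $[L_v^*,R_v^*]$ and centres $c_v^*$, reflected if necessary to induce the order of Lemma 4.2. Let $\xi$ be one of $L_v,c_v,R_v$, where $v\in V(H)$, and let $\xi^*$ be the corresponding starred number. Then
$$\xi>z_{j+1}\ \Rightarrow\ \xi^*>c^*_{\pi_j},\qquad \xi<z_{j-1}\ \Rightarrow\ \xi^*<c^*_{\pi_j}.$$

*Proof.* If $x\prec y$, then $c_x^*<L_y^*$ and $R_x^*<c_y^*$. If $x\not\prec y$, then $L_y^*\le R_x^*$. Suppose $\xi>z_{j+1}$.

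* If $\xi=L_v$, use $\pi_j\prec v$.
* If $\xi=c_v$, use $c^*_{\pi_j}<L^*_{\pi_{j+1}}\le R^*_{\lambda_{j+1}}<c_v^*$.
* If $\xi=R_v$, then $v\not\prec\pi_{j+1}$, so $c^*_{\pi_j}<L^*_{\pi_{j+1}}\le R_v^*$.

The second implication is symmetric. ∎

## 5. Proof of Theorem 2

Deciding whether a 3-uniform hypergraph is 2-colourable is NP-complete [L]. Writing two clauses for each hyperedge, satisfiability is NP-hard for formulas whose clauses each have three distinct variables, all positive or all negative. Fix such a formula.

### The inequalities

Make one *block* for each variable and two blocks $A_C,A'_C$ for each clause $C$. Number the blocks $1,2,\dots$, with the $A_C$ first, the variable blocks next, and the $A'_C$ last. The $k$-th block $Y$ consists of four vertices $Y^0,\dots,Y^3$, called *marks*. The *nominal position* of $p=Y^i$ is $\bar p=10\cdot2^k+i$.

For a function $s$ on the marks, put
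$$\Delta_i s(Y)=s(Y^i)-s(Y^{i-1})\quad(i=1,2,3),\qquad \Delta s(Y)=s(Y^3)-s(Y^0).$$
Consider a clause with blocks $A,A'$ and variable blocks $X_1,X_2,X_3$. If it is positive, associate with it the seven inequalities
$$\Delta_3t(X_i)<\Delta_is(A),\qquad \Delta s(A)<\Delta t(A'),\qquad \Delta_it(A')<\Delta_2s(X_i),\tag{7}$$
where $i=1,2,3$. If it is negative, use
$$\Delta_1s(X_i)<\Delta_it(A'),\qquad \Delta t(A')<\Delta s(A),\qquad \Delta_is(A)<\Delta_2t(X_i).\tag{8}$$

Each of these inequalities can be written as
$$s(p)+t(q)<s(p')+t(q'),\tag{9}$$
where $p,p'$ lie in one block, $q,q'$ lie in a later block, and $\bar p+\bar q=\bar p'+\bar q'$. Call $\mu=(\bar p+\bar q)/2$ its *midpoint*.

No two inequalities involve the same pair of blocks. The sums $2^k+2^{k'}$ with $k\le k'$ are distinct even numbers. So each midpoint has distance at least 7 from all marks and all other midpoints.

### The graph

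First define *nominal triples*. A mark $p$ gets $(\bar p-\frac13,\bar p,\bar p+\frac13)$, except that the two middle marks of each variable block get $(\bar p-1,\bar p,\bar p+1)$. For each inequality (9), add vertices $w,w'$ with nominal triples $(\bar p,\mu,\bar q)$ and $(\bar p',\mu,\bar q')$.

All nominal numbers are multiples of $1/6$. Put cuts at distance $1/12$ on both sides of each of them. Add a cut at each midpoint, and one further cut at each extreme.

With $\delta=1/100$, obtain the actual pattern by making these changes:

* give $w$ the triple $(\bar p+\delta,\ \mu-\delta,\ \bar q+\delta)$;
* give $w'$ the triple $(\bar p'-\delta,\ \mu+\delta,\ \bar q'-\delta)$;
* in each variable block $X$, increase the left endpoint of $X^1$ by $\delta$, and decrease the right endpoint of $X^2$ by $\delta$.

Let $G=\widehat H$ be the scaffolded graph. It has linearly many vertices and is computable in polynomial time.

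Adjacency in $H$ is determined by positions relative to the cuts, except when an endpoint of one vertex and the core of another have the same nominal value. These exceptional pairs are exactly
$$w\not\sim p,\quad w\sim q,\quad w'\sim p',\quad w'\not\sim q',\quad X^0\not\sim X^1,\quad X^1\sim X^2,\quad X^2\not\sim X^3.\tag{10}$$

### A satisfiable formula gives a unit tolerance graph

Fix a satisfying assignment and a small $\varepsilon>0$. Place the marks at positions $c(p)$, with each $Y^0$ at its nominal position and $\Delta_ic(Y)=1+\varepsilon\gamma_i(Y)$, as follows.

* For a true variable, $(\gamma_1,\gamma_2,\gamma_3)=(1,0,-9)$. For a false variable, use $(-9,0,1)$.
* For a positive clause, $\gamma_i(A)=\gamma_3(X_i)+1$ and $\gamma_i(A')=-1$.
* For a negative clause, $\gamma_i(A')=\gamma_1(X_i)+1$ and $\gamma_i(A)=-1$.

Then (7) and (8) hold with $s=t=c$. For the middle inequalities, this is because each clause is satisfied and $-8+2+2<-3$.

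Take $\eta>0$ much smaller than $\varepsilon$, and define centred intervals. Each mark $p$ has centre $c(p)$. In a variable block, $X^1$ has radius $\Delta_1c(X)-\eta$ and $X^2$ has radius $\Delta_3c(X)-\eta$. All other marks have radius $1/3$.

For each inequality (9), give $w$ and $w'$ the intervals
$$[c(p)+\eta,\ c(q)+\eta],\qquad [c(p')-\eta,\ c(q')-\eta].$$
The centre of $w$ is smaller than that of $w'$. Move the cut $\mu$ between them.

For small $\varepsilon$, all positions relative to the cuts are as in the original pattern. The relations (10) also hold. In particular, $X^1\sim X^2$ because one of their radii is $1+\varepsilon-\eta>1=\Delta_2c(X)$. So this centred pattern is equivalent to the original one, and $G$ is a unit tolerance graph by Lemma 4.1.

### $G$ is always a sandwich graph

For an arbitrary formula, repeat this construction with $(-9,0,-9)$ for every variable. Everything above remains true except that the edges $X^1X^2$ are lost. Lemma 4.1 gives centred intervals defining $G$ minus these edges. The intervals of $X^1$ and $X^2$ still intersect, so these intervals form a sandwich representation of $G$.

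### If $G$ is a tolerance graph, the formula is satisfiable

As a sandwich graph, $G$ is a cocomparability graph. By Theorem 1 it has a model, which we take as in Lemma 4.3.

Consider an inequality (9). Part 1 of that lemma gives $s(p)<a_w^-$ and $b_{w'}^+<t(q')$. Part 3 gives $w\ll_a q$ and $p'\ll_b w'$. Since these two pairs are edges, $t(q)\le b_w^+$ and $a_{w'}^-\le s(p')$. By (6) and part 2,
$$s(p)+t(q)<a_w^-+b_w^+=s(w)+t(w)<s(w')+t(w')=a_{w'}^-+b_{w'}^+<s(p')+t(q').$$
So all of (7) and (8) hold.

Now let $X$ be a variable block, and write $x=X^1$ and $y=X^2$. Part 1 gives $s(X^0)<a_x^-$ and $b_y^+<t(X^3)$. Since $x\sim y$, either $a_y^-\le s(x)$ or $t(y)\le b_x^+$. By (6), these alternatives give, respectively,
$$\Delta_2s(X)\le s(y)-a_y^-=b_y^+-t(y)<\Delta_3t(X),\tag{11}$$
$$\Delta_2t(X)\le b_x^+-t(x)=s(x)-a_x^-<\Delta_1s(X).\tag{12}$$
Declare the variable true exactly when $\Delta_3t(X)<\Delta_2s(X)$.

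For a positive clause, (7) gives $\sum_i\Delta_3t(X_i)<\sum_i\Delta_2s(X_i)$, so some variable is true. For a negative clause, (8) gives $\sum_i\Delta_1s(X_i)<\sum_i\Delta_2t(X_i)$. Hence some $X_i$ violates (12). It therefore satisfies (11), and its variable is false. The formula is satisfied.

This proves hardness for every class between the unit tolerance graphs and the tolerance graphs. The three classes named in Theorem 2 lie in this range.

They are also in NP. After guessing the colours where needed, being a representation is a Boolean combination of polynomially many linear inequalities. Guess their truth values and test feasibility by linear programming. ∎

## 6. Sandwich graphs

### Proof of Theorem 3

Let $\prec$ have incomparability graph $G$. The sandwich representations inducing $\prec$ are the solutions of
$$r_v>0,\qquad c_w-c_v>\max(r_v,r_w)\ \ (v\prec w),\qquad |c_v-c_w|\le r_v+r_w\ \ (v\sim w).\tag{13}$$
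This is a conjunction of linear inequalities, so feasibility can be tested in polynomial time. An order $\prec$ can be found in polynomial time, if one exists, by transitively orienting the complement of $G$.

It remains to show that feasibility does not depend on the choice of $\prec$. By (G2), it suffices to show that it survives the reversal of an autonomous set $M$. We may assume that $M$ contains a comparable pair. Take a solution, with intervals $I_v=[c_v-r_v,c_v+r_v]$.

*Suppose some $x\prec y$ in $M$ have disjoint intervals.* Let $J$ be the open gap between them. Replace the representation of $M$ by a small reflected copy inside $J$. An outside vertex adjacent to $M$ has an interval meeting both $I_x$ and $I_y$, and hence containing $J$. The interval of a vertex below $M$ ends before $c_x$. The interval of a vertex above $M$ starts after $c_y$. So (13) holds for the new order.

*Otherwise,* $M$ has no three-element chain, since $x\prec y\prec z$ implies $c_x+r_x<c_y<c_z-r_z$. Fix $x\prec y$ in $M$. Give the interval $I_x$ to every minimal element of the reversed order on $M$, and give $I_y$ to all other elements of $M$. Every comparability in $M$ now goes from the first group to the second, and all these intervals intersect. The constraints involving outside vertices hold by autonomy. Again (13) holds. ∎

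### Proof of Theorem 4(a)

We use the increasing-gaps obstruction of [BFIL], which also underlies the family in [BSZ].

Let $m\ge2$, $\delta=1/10$ and $\theta=1/100$. Put cuts at $i-\theta,\ i,\ i+\theta$ for $0\le i\le2m$, and at $i+\frac12$ for $-2\le i\le2m+1$. Take the pointed intervals
$$v_0=(\delta,\ m-\delta,\ 2m+\delta),\qquad v_i=(i-1-\delta,\ i+\delta,\ i+1-\delta)\quad(1\le i<2m).$$
Their graph is determined by positions relative to the cuts. Indeed, the interval of $v_0$ contains all cores, and among the other vertices every endpoint is separated from every core by a cut. Let $G_m$ be the scaffolded graph.

*$G_m$ is not a sandwich graph.* Otherwise apply Lemma 4.4, and let $\zeta_i$ be the centre of the $\pi$-vertex of the cut at the integer $i$. For $1\le i<2m$, the radius of $v_i$ is greater than $\zeta_i-\zeta_{i-1}$ and less than $\zeta_{i+1}-\zeta_i$. So these gaps increase. But the radius of $v_0$ is less than $\zeta_m-\zeta_0$ and greater than $\zeta_{2m}-\zeta_m$, a contradiction.

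*Balanced versions of the pattern.* Let $f,g$ be continuous and piecewise linear, with $f(0)=g(0)=0$ and slope 1 outside $[0,2m]$. On $[i-1,i]$, give them slopes $1+\varepsilon\phi_i$ and $1+\varepsilon\gamma_i$, respectively, where $\varepsilon>0$ is small. Consider the conditions
$$(E_0):\ \sum_{i\le m}\phi_i>\sum_{i>m}\gamma_i,\qquad\qquad (E_i):\ \phi_i<\gamma_{i+1}\quad(1\le i<2m).$$

Replace $\delta$ in the endpoints by a sufficiently small positive number. Redefine each core by $f(c)+g(c)=f(L)+g(R)$. Condition $(E_i)$ puts the core of $v_i$ slightly above $i$, and $(E_0)$ puts the core of $v_0$ slightly below $m$. Finally shrink $\theta$. This shows that any subpattern whose vertices all satisfy their conditions is equivalent to an $(f,g)$-balanced one.

*$G_m$ is a proper tolerance graph.* Take $\phi_1=m+1$, all other $\phi_i=0$, $\gamma_1=0$ and $\gamma_{i+1}=\phi_i+1$. All conditions hold, so Lemma 4.1 applies.

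*Each $G_m-v_j$ is a unit tolerance graph.* Take $\phi_i=\gamma_i$, equal to $i+m^2+1$ for $i\le j$ and to $i$ for $i>j$. Then $(E_i)$ holds for all $i\notin\{0,j\}$. If $j\ne0$, then $(E_0)$ holds too, because its two sides differ by
$$(m^2+1)\min(j,2m-j)-m^2>0.$$
So Lemma 4.1 applies with $f=g$.

Any set of fewer than $2m$ vertices misses some $v_j$, which proves the first assertion. For the second, $G_m$ lies outside the given class and so contains a minimal forbidden induced subgraph. That subgraph is a proper tolerance graph with at least $2m$ vertices. ∎

### Proof of Theorem 4(b)

Take the centred intervals $v_i=(0,3^i,2\cdot3^i)$ for $1\le i\le m$. Put three cuts between consecutive members of this set of $2m+1$ numbers, and two cuts at each extreme. The scaffolded graph has $m+3(6m+4)=19m+12$ vertices. It is a unit tolerance graph by Lemma 4.1.

Take an integer sandwich representation, oriented as in Lemma 4.4. Let $\zeta$ be the centre of the $\pi$-vertex of the middle cut in $(0,3)$. That lemma gives $L^*_{v_i}<\zeta<c^*_{v_1}$ and $R^*_{v_i}<c^*_{v_{i+1}}$. Hence
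$$c^*_{v_{i+1}}-\zeta>2c^*_{v_i}-L^*_{v_i}-\zeta>2(c^*_{v_i}-\zeta).$$
Since $c^*_{v_1}-\zeta\ge1$, the radius of $v_m$ exceeds $2^{m-1}$. ∎

## 7. Proof of Theorem 5

Three points form an edge exactly when the middle one is within vertical distance 1 of the line through the other two. Equivalently, twice the area of their triangle is at most their horizontal extent [BSZ]. So recognition is in ∃ℝ.

We reduce from realisability of uniform oriented matroids of rank 3, which is ∃ℝ-complete by Mnëv [Mn] and Shor [S]. The input is an alternating function $\chi$ from triples of distinct elements of $\{0,\dots,n\}$ to $\{\pm1\}$. The question is whether there are vectors $e_0,\dots,e_n\in\mathbb R^3$ with $\operatorname{sign}\det(e_i,e_j,e_k)=\chi(i,j,k)$. Assume $n\ge4$.

For distinct $i,j,k\ge1$, write
$$j<_ik\iff\chi(i,j,k)\,\chi(0,i,j)\,\chi(0,i,k)=1.$$
The next lemma is a form of the known principle that a simple line arrangement is determined by the orders of crossings along its lines; compare [BEW].

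**Lemma 7.1.** The function $\chi$ is realisable if and only if there are points $P_1,\dots,P_n$, with distinct $x$-coordinates, such that for each $i$ the slopes $m_{ij}$ of the lines $P_iP_j$ are distinct and ordered by $<_i$ or by its reverse.

*Proof.* For $P_i=(x_i,y_i)$, put $e_0=(0,0,1)$ and $e_i=(1,x_i,y_i)$. Then
$$\det(e_0,e_i,e_j)=x_j-x_i,\qquad \det(e_i,e_j,e_k)=(x_j-x_i)(x_k-x_i)(m_{ik}-m_{ij}).$$
So the relations defined by the sign function $\chi'$ of these vectors are the slope orders.

Any realisation can be put in this form by an invertible linear map and by multiplying the vectors by nonzero scalars. These operations preserve each $<_i$ up to reversal. This proves the forward direction.

Conversely, given the points, let $\theta=\chi\chi'$, a symmetric function. By hypothesis there are signs $\sigma_i$ with $\theta_{ijk}\theta_{0ij}\theta_{0ik}=\sigma_i$. Exchanging $i$ and $j$ and multiplying gives $\theta_{0ik}\theta_{0jk}=\sigma_i\sigma_j$. Hence $\sigma_i\sigma_k\theta_{0ik}$ has the same value $\sigma_0$ for all pairs $\{i,k\}$. It follows that $\theta_{ijk}=\sigma_i\sigma_j\sigma_k$ for all triples, including those containing 0. So the vectors $\sigma_ie_i$ realise $\chi$. ∎

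If some $<_i$ is not a linear order, then $\chi$ is not realisable. In that case output a fixed hypergraph having $C_5$ as a link, which is not a slab hypergraph.

Otherwise, for each $i\ge1$, form a *cluster* $K_i$. It consists of a vertex $v_i$ and *helpers* $\lambda_{ig},\rho_{ig}$ for $1\le g\le n-2$. Say that $\lambda_{ig}$ *accepts* the first $g$ elements of $<_i$, and $\rho_{ig}$ accepts the remaining elements of $<_i$. The edges of the hypergraph are:

1. all triples containing two helpers from one cluster, except $\{v_i,\lambda_{ig},\rho_{ig'}\}$ with $g<g'$;
2. all triples consisting of $v_i$, a helper in $K_i$, and a vertex of a cluster $K_j$ such that the helper accepts $j$.

**Suppose this is a slab hypergraph.** Let $P_i$ be the point of $v_i$. In the link of $v_i$, the other $v_j$ are pairwise non-adjacent. The induced order of the sandwich representation therefore orders them strictly by the slopes $m_{ij}$.

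If $j<_ik<_il$, some helper is adjacent in this link to $v_j$ and $v_k$ but not to $v_l$. Another is adjacent to $v_k$ and $v_l$ but not to $v_j$. By (O2), $m_{ik}$ lies between $m_{ij}$ and $m_{il}$. So the slope order is $<_i$ or its reverse, and $\chi$ is realisable.

**Suppose $\chi$ is realisable.** Take points as in Lemma 7.1. Put $\sigma_i=1$ if the slopes increase along $<_i$, and $\sigma_i=-1$ otherwise. Choose $z_{ig}$ strictly between the $g$-th and $(g+1)$-st slopes along $<_i$.

Dilate the plane so that no three $P_i$ form an edge and
$$1/|x_j-x_i|<|m_{ij}-z_{ig}|\qquad\text{for all } i\ne j\text{ and all }g.\tag{14}$$
Place $v_i$ at $P_i$. Place each helper at $P_i+(d,\,-1+dz_{ig})$, where $d=\sigma_ig\eta$ for $\lambda_{ig}$ and $d=-\sigma_ig\eta$ for $\rho_{ig}$. For small $\eta>0$, all $x$-coordinates are distinct. We check every type of triple.

* *Points from three different clusters* form a non-edge, by continuity.
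* *Three helpers from one cluster* lie in a horizontal slab of width $O(\eta)$, so they form an edge.
* *Two helpers from one cluster and a point from another* form an edge. The line through one helper and the outside point has bounded slope, so it passes within vertical distance $O(\eta)$ of the other helper.
* *The point $v_i$ and two of its helpers with offsets $d,d'$ of the same sign*, where $|d|<|d'|$, form an edge. The relevant vertical distance tends to $1-d/d'<1$.
* *The point $v_i$ and two of its helpers with parameters $(d,z)$ and $(d',z')$, where $d>0>d'$.* The line through the helpers passes below $P_i$ at vertical distance
$$1-\frac{d|d'|}{d+|d'|}(z-z').$$
So the triple is an edge exactly when $z\ge z'$. For $\{v_i,\lambda_{ig},\rho_{ig'}\}$ this says $g\ge g'$, for either value of $\sigma_i$.
* *The point $v_i$, one of its helpers with parameters $(d,z)$, and a point $P_i+(x,mx)$ of $K_j$.* Twice the area is $|x|\bigl(1+d(m-z)\bigr)$, and the horizontal extent is $|x|$ or $|x|+|d|$. As $\eta\to0$, we have $x\to x_j-x_i$ and $m\to m_{ij}$. By (14), the triple is an edge exactly when $d(m_{ij}-z)<0$, that is, when the helper accepts $j$.

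So these points realise the hypergraph. The construction takes polynomial time, which proves Theorem 5. ∎
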